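\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde O}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\rem}[1]{\par\smallskip\textit{#1}}

\title{Truthful Learning Mechanisms with Square--Root Regret\\ for Multi--Slot Sponsored Search Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer who sells $K$ slots to $N$ advertisers for $T$ rounds has to learn the click--through--rates while keeping the bids truthful. For the cascade model of the user, Gatti, Lazaric, Rocco and Trov\`o obtained regret $\tO(T^{2/3})$ in some cases. They asked whether truthfulness in expectation allows regret of order $T^{1/2}$, and whether it allows any sublinear regret when ad--dependent externalities are unknown. We answer both questions affirmatively, up to logarithmic factors, for the social welfare and for the revenue. With position--dependent externalities, we give a mechanism with regret $\tO(K\sqrt{NT})$ that is truthful for every realization of the clicks. With arbitrary position-- and ad--dependent externalities, we give a mechanism that is exactly truthful in expectation and has regret $\tO(\mathrm{poly}(K)\,N\sqrt T)$. Neither mechanism knows any parameter of the user model, and neither bound depends on these parameters. A lower bound of $\Omega(\sqrt{KNT})$ shows that both mechanisms are optimal in $T$, and the first also in $N$.

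\medskip\noindent\emph{Keywords:} mechanism design, online learning, sponsored search auctions.
\end{abstract}

\section{Introduction}

In a sponsored search auction, the value of an allocation depends on two kinds of missing information. The values per click are known to the advertisers and must be elicited. The click--through--rates (CTRs) are known to nobody and must be learned by displaying ads. The two tasks interfere, because a bid changes the data the auctioneer collects and hence all later allocations.

With one slot, the situation is well understood. Deterministic mechanisms that are truthful for every realization of the clicks suffer regret $\Omega(T^{2/3})$, both in revenue \cite{DK} and in social welfare \cite{BSS}. Babaioff, Kleinberg and Slivkins \cite{BKS} showed that randomized payments remove this obstacle, and their allocation rule NewCB has welfare regret $\tO(\sqrt T)$. More recent single--winner results reach $\tO(\sqrt T)$ for the revenue with myopic advertisers \cite{FLZ}, and for the welfare in contextual procurement with approximate truthfulness \cite{CFZ}.

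With several slots, Das Sarma, Gujar and Narahari \cite{SGN} studied the structure of truthful rules, and Gatti, Lazaric, Rocco and Trov\`o \cite{GLRT} proved regret bounds in the cascade model \cite{KM,AFMP}. Whenever the qualities of the ads are unknown, the mechanisms in \cite{GLRT} explore first and exploit afterwards, and their regret is $\tO(T^{2/3})$. The authors report that their attempts to extend the rules of \cite{BKS} to several slots were not monotone, and they leave the rate $T^{1/2}$ open. For unknown ad--dependent externalities, they show that maximizing the estimated welfare is not monotone, and they suggest that linear regret may be unavoidable even under truthfulness in expectation. We know of no later progress on either question. Without incentive constraints, ranking can be learned with regret $\tO(\sqrt{K^3NT})$ in a class of click models that includes the position--dependent one \cite{LKLS}.

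Our results are the following.
\begin{itemize}
\item \emph{Position--dependent externalities.} With qualities and prominences both unknown, we reduce the regret from $\tO(KN^{1/3}T^{2/3})$ to $\tO(K\sqrt{NT})$, under the same notion of truthfulness as in \cite{GLRT} (Theorem~\ref{t:pd}).
\item \emph{Lower bound.} For $N\ge32K$, both regrets are $\Omega(\sqrt{KNT})$ for every individually rational mechanism (Theorem~\ref{t:lb}).
\item \emph{Position-- and ad--dependent externalities.} With all parameters unknown, we obtain regret $\tO(NK^{7/2}\sqrt T)$ in welfare and $\tO(NK^{9/2}\sqrt T)$ in revenue, with exact truthfulness in expectation (Theorem~\ref{t:pad}).
\end{itemize}

Section~\ref{s:pre} collects two known tools and Section~\ref{s:model} states the problem. Sections~\ref{s:pd} and~\ref{s:pad} present the mechanisms, and Section~\ref{s:con} lists what remains open. The theorems are proved in the appendices.

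\section{Preliminaries}\label{s:pre}

\subsection{Economic mechanisms}

Consider an allocation rule that receives bids $b\in[0,1]^N$ and gives advertiser $i$ an expected total of $X_i(b)$ clicks. The rule is \emph{monotone} if every $X_i$ is non--decreasing in $b_i$. Its \emph{Myerson payments} \cite{My,AT} are
\begin{equation}\label{e:my}
b_iX_i(b)-\int_0^{b_i}X_i(z,b_{-i})\,dz ,
\end{equation}
and they are non--negative for monotone rules. A learning mechanism cannot evaluate this integral. The next result makes the evaluation unnecessary.

\begin{proposition}[\cite{BKS}; this form is in \cite{BKS2}]\label{p:bks}
Fix $\rho\in(0,1)$. Independently for each $i$, let $\chi_i=1$ with probability $1-\rho$, and otherwise let $\chi_i=U_i^{1/(1-\rho)}$ with $U_i$ uniform in $[0,1]$. Run a monotone rule once on the bids $(\chi_ib_i)_i$, and charge $i$ the amount $b_i(1-\mathbb I\{\chi_i<1\}/\rho)$ for each click. The expected payments are the Myerson payments of the resulting randomized rule. The mechanism is truthful in expectation, and a truthful advertiser never has negative utility. If the rule is monotone for each fixed realization of the clicks, these statements hold for each fixed realization.
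\end{proposition}

\subsection{Multi--armed bandit}

Let $\bar c$ be the average of $n$ independent Bernoulli variables of mean $\mu$. The Chernoff bound and the inequality $\mathrm{kl}(x,\mu)\ge(\sqrt x-\sqrt\mu)^2$ give, for every $L>0$,
\begin{equation}\label{e:conc}
\mathbb P\Big(|\sqrt{\bar c}-\sqrt\mu|>\sqrt{L/n}\Big)\le2e^{-L}.
\end{equation}

\section{Problem statement}\label{s:model}

\subsection{Sponsored search auction model}

There are $N$ ads, $K<N$ slots and $T\ge N$ rounds. The notation $\tO$ hides powers of $\log T$. Ad $i$ has a quality $q_i\in[0,1]$ and a private value per click $v_i\in[0,1]$. An allocation is a \emph{list} $\theta=(\theta_1,\dots,\theta_l)$ of $l\le K$ distinct ads. Lists shorter than $K$ do not change the optimal welfare, and only Section~\ref{s:pad} displays them.

Each round brings an independent user, who starts from the first slot. A user who observes ad $i$ in slot $m$ clicks it with probability $q_i$, and moves on with probability $\gamma_{m,i}\in[0,1]$. The CTR of the last ad of $\theta$ is thus
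\[
\mu(\theta)=q_{\theta_l}\prod_{m<l}\gamma_{m,\theta_m}.
\]
We write $\mu_i(\theta)$ for the CTR of ad $i$ in $\theta$. It equals $\mu(s)$ for the prefix $s$ of $\theta$ ending with $i$, and it is zero if $i$ is absent. The auctioneer observes only the clicks.

The externalities are \emph{position--dependent} if $\gamma_{m,i}$ does not depend on $i$. The CTR of $i$ in slot $m$ is then $\Lambda_mq_i$, with $1=\Lambda_1\ge\dots\ge\Lambda_K\ge\Lambda_{K+1}=0$. In this case a \emph{click realization} is a table $c_t(i,m)\in\{0,1\}$, equal to one when user $t$ reaches slot $m$ and would click ad $i$. We allow any table that is non--increasing in $m$.

\subsection{Mechanism design problem}

The optimal social welfare is $W(v)=\max_\theta\sum_iv_i\mu_i(\theta)$. The Vickrey--Clarke--Groves (VCG) mechanism with known parameters has revenue
\begin{equation}\label{e:vcg}
V(v)=W(v)-\sum_i\big(W(v)-W(0,v_{-i})\big).
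\end{equation}
In \cite{GLRT} ad $i$ is removed instead of being given value zero. This can only decrease $V$, so our upper bounds hold for that benchmark as well. With position--dependent externalities the two benchmarks coincide.

\subsection{Online learning mechanism design problem}

Values are fixed and, as in \cite{BKS}, bids are collected once, before the first round. A mechanism is \emph{incentive compatible (IC) in expectation} if, for all parameters and all bids of the others, bidding $v_i$ maximizes the expected total utility of $i$. It is \emph{IC a posteriori w.r.t.\ the clicks} if this holds for each click realization, the expectation being only over the randomness of the mechanism. It is \emph{individually rational} (IR) if truthful advertisers have non--negative utility, and \emph{weakly budget balanced} (WBB) if the revenue is non--negative. Under truthful bids, the regrets are
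\[
R^{SW}_T=TW(v)-\E[\text{total welfare}],\qquad R_T=TV(v)-\E[\text{total revenue}].
\]

Both our mechanisms apply Proposition~\ref{p:bks} with $\rho=1/\sqrt{NT}$. This adds at most $\rho NKT=K\sqrt{NT}$ to the regrets of the underlying monotone rule with payments \eqref{e:my}. Indeed, for each fixed $\chi$ the rule $b\mapsto X((\chi_ib_i)_i)$ is monotone, so its welfare and its Myerson payments are non--negative. Both are linear in the rule, their totals are at most $KT$, and no bid is modified with probability at least $1-\rho N$. \emph{It therefore suffices to design monotone rules and to bound their regrets under the payments \eqref{e:my}.}

Table~\ref{tab} compares our results with those of \cite{GLRT}. For its dominant--strategy (DSIC) mechanisms, that paper obtains $\tO(T^{2/3})$ when only the qualities are unknown.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
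\hline
externalities & unknown & solution concept & regret in \cite{GLRT} & this paper\\ \hline\hline
position & $q_i,\Lambda_m$ & IC a posteriori w.r.t.\ clicks & $\tO(KN^{1/3}T^{2/3})$ & $\tO(K\sqrt{NT})$\\ \hline
position and ad & $q_i,\gamma_{m,i}$ & IC in expectation & open & $\tO(NK^{9/2}\sqrt T)$\\ \hline
\end{tabular}
\caption{Upper bounds that hold for both $R_T$ and $R_T^{SW}$.}\label{tab}
\end{table}

\section{Learning with Position--Dependent Externalities}\label{s:pd}

The mechanism of this section is called PD--Rank. It takes from NewCB \cite{BKS} the use of nested confidence intervals updated in pre--assigned rounds, and from top--$m$ identification \cite{BWV} the idea of accepting and rejecting arms. The new difficulty is that a bid moves the other ads across slots, and so changes the data collected about them. We therefore solve one selection problem per slot, using the data of that slot alone, and merge the $K$ answers in a monotone way. Let $L=\ln(2T^4)$ and $\eta=\sqrt{N/T}$.

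\paragraph{Schedule.} Time is divided into periods $n=0,1,\dots$ of $2N$ rounds. For $r=1,\dots,N$, round $2r-1$ of a period concerns the odd slots and round $2r$ the even slots. Each slot $m$ concerned is \emph{assigned} to ad $1+((r+m)\bmod N)$. Every pair $(j,m)$ has one assigned round per period, and the ads assigned in a round are distinct. An assigned ad need not be displayed.

\paragraph{Intervals.} Let $I^0_{j,m}=[0,1]$. For $n\ge1$, let $\bar c$ be the average of $c_t(j,m)$ over the first $n$ assigned rounds of $(j,m)$, and let
\[
C^n_{j,m}=\big\{x\in[0,1]:|\sqrt x-\sqrt{\bar c}|\le\sqrt{L/n}\big\}.
\]
We set $I^n_{j,m}=I^{n-1}_{j,m}\cap C^n_{j,m}$, except that $I^n_{j,m}=I^{n-1}_{j,m}$ if this intersection is empty or if $|I^{n-1}_{j,m}|\le\eta$. The pair $(j,m)$ is \emph{retired} in period $n$ if $|I^n_{j,m}|\le\eta$. These objects depend on the click realization and not on the bids. Some of them involve clicks that are never observed; Lemma~\ref{l:sim} shows that the rule does not need those.

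\paragraph{Status and priority.} In period $n$, ad $k$ \emph{beats} ad $j$ at $m$ if $b_k\min I^n_{k,m}>b_j\max I^n_{j,m}$. This is a strict partial order. Ad $j$ is \emph{rejected} at $m$ if at least $m$ ads beat it, \emph{accepted} at $m$ if it beats at least $N-m$ ads, and \emph{open} at $m$ otherwise. Its \emph{level} is
\[
\ell_j=1+\max\{m\le K:\ j\text{ is rejected at }m\},\qquad \max\emptyset=0 .
\]
The \emph{priority order} sorts the ads by increasing level, with ties broken by index.

\paragraph{Allocation.} In a given round, let $a(j)$ be the slot assigned to $j$, if there is one. Call $j$ \emph{pinned} if it is open at $a(j)$ and $(j,a(j))$ is not retired. For $m=0,\dots,K$, define
\begin{align*}
\In_m&=\{j:\ a(j)\le m,\text{ and $j$ is pinned or accepted at }a(j)\},\\
\Out_m&=\{j:\ a(j)>m,\text{ and $j$ is pinned or rejected at }a(j)\},
\end{align*}
and call all other ads \emph{free} at $m$. Let $H_m$ consist of $\In_m$ and of the first $m-|\In_m|$ free ads in priority order. These sets are nested (Lemma~\ref{l:nest}), and slot $m$ displays the ad in $H_m\setminus H_{m-1}$.

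\begin{theorem}\label{t:pd}
Consider an auction with position--dependent externalities in which $\{q_i\}$ and $\{\Lambda_m\}$ are unknown. PD--Rank is IC a posteriori w.r.t.\ the clicks, WBB in expectation over its own randomness, and IR for every realization. For all qualities, prominences and values,
\[
\max\{R_T,R_T^{SW}\}=O\big(K\sqrt{NT}\,\log(2K)\log^2T\big).
\]
\end{theorem}

\rem{Remark 1 (The bound).} The mechanism A--VCG3 of \cite{GLRT} has the same economic properties and regret $\tO(KN^{1/3}T^{2/3})$. Up to logarithms, the new bound is smaller on the whole range $T>N$. In particular, exploration and exploitation need not be separated. The rule runs in polynomial time.

\rem{Remark 2 (Payments).} As with A--VCG3, the revenue is controlled only in expectation. With probability $\rho$, an advertiser receives a rebate of up to $\sqrt{NT}$ times its bid per click. Some relaxation of deterministic truthfulness is necessary, by \cite{DK,BSS}.

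\rem{(Comments to the proof).} Monotonicity comes from a substitution property: a higher bid improves the statuses of its owner and can only worsen all the others. Pinned ads could displace one another along a chain of length $K$. Assigning only every second slot limits the effect of such a chain to $O(\log K)$ confidence widths. This gives one inequality that bounds both the welfare loss and every critical bid.

\begin{theorem}\label{t:lb}
Let $T\ge N\ge32K$, and let all $\Lambda_m$ with $m\le K$ and all values be equal to one. For every mechanism that is IR in expectation, each of $R_T$ and $R^{SW}_T$ is at least $\sqrt{KNT}/512$ for some choice of the qualities.
\end{theorem}

A bound of this order is known for the welfare \cite{LKLS}. We transfer it to the revenue by making the best ads tie, as \cite{FLZ} do for one slot.

\section{Learning with Position-- and Ad--Dependent Externalities}\label{s:pad}

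With ad--dependent externalities, a slot that looks better under the estimates may in fact be worse, and a single such inversion breaks monotonicity. The mechanism of this section, PAD--Gibbs, avoids optimizing estimates. It uses the data to \emph{sample}, with polynomially small error, from Gibbs distributions defined by the \emph{true} parameters. These distributions are monotone in the bids, and they are chosen so that a sample from one of them provides the data needed to sample from the next.

The incentive properties of Gibbs distributions are known from \cite{MT,HK}. Sampling from them given only noisy observations of the welfare is the idea of Dughmi, Hartline, Kleinberg and Niazadeh \cite{DHKN}; in our setting the observations cost regret and their collection depends on the bids. Determinants are a standard means of exploration \cite{AK}. Mixing with a strictly truthful rule to absorb a small error appears in \cite{NST}.

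For large absolute constants $C_0,C_1,C_3$, let
\[
J=2NK,\quad \delta=J/\sqrt T,\quad L=\lceil C_0\ln T\rceil,\quad h=KL,\quad n_0=\lceil C_1JL/\delta\rceil,\quad Q=\lceil1+\ln(1+2KT)\rceil .
\]
If $\delta>1$, we display nothing, since then $KT\le KJ\sqrt T$. Otherwise we round the bids down to multiples of $1/T$ and run the phases below, stopping whenever round $T$ is reached.

\paragraph{Opening phase.} In round $i\le N$, ad $i$ is displayed alone with probability $b_i$, and otherwise nothing is displayed.

\paragraph{Screening phase.} This phase ignores the bids. To \emph{test} a list is to display it $n_0$ times and record the click frequency of its last ad. The test \emph{passes} if the frequency is at least $\delta$.

We first test each list $(i)$. If the test passes, then $q_i$ and ad $i$ are \emph{live}, and the frequency is the estimate of $q_i$. A list $(\theta_1,\dots,\theta_l)$ is \emph{admissible} if $\gamma_{m,\theta_m}$ is live for all $m<l$. It is \emph{counted} if, in addition, its last ad is live. For a counted list $s$, let $\tmu(s)$ be the value of $\mu(s)$ under the screening estimates.

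The live continuation probabilities are determined for $m=1,\dots,K-1$ in turn. For each $i$, choose a list $(s,j)$ of largest $\tmu$ among the counted lists of length $m$ that do not contain $i$, and test $(s,j)$ and $(s,i,j)$. If such a list exists and both tests pass, then $\gamma_{m,i}$ is live. Its estimate is the ratio of the two frequencies, since $\gamma_{m,i}=\mu(s,i,j)/\mu(s,j)$.

The tests that define live parameters are called \emph{probes}; there are at most $J$ of them. Let $w\in\mathbb R^d$, with $d\le J/2$, be the vector of logarithms of the live parameters. Every counted list satisfies $\mu(s)=e^{\langle\phi(s),w\rangle}$, where $\phi(s)$ is a known $0/1$ vector with at most $K$ ones. A counted list is \emph{strong} if $\tmu(s)\ge\delta$ and \emph{weak} otherwise. Put $u(s)=\sqrt{\tmu(s)}\,\phi(s)$ if $s$ is strong, and $u(s)=0$ for all other lists.

\paragraph{Target distributions.} An \emph{element} is a pair $(\theta,s)$, where $\theta$ is admissible and $s$ is a non--empty prefix of $\theta$. For a tuple of elements $S=((\theta^j,s^j))_j$, let
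\[
A(S)=T^{-1}I+\sum_ju(s^j)u(s^j)^\top,\qquad\text{and let}\qquad r(\theta)=\sum_{i\text{ live}}b_i\mu_i(\theta).
\]
Let $n_k=n_0Q^{2(k-1)}$ for $k\ge1$, and let $k^*$ be the first $k$ with $n_k\ge\delta^{-2}$. Set
\[
\epsilon_1=\infty,\qquad\epsilon_k=C_3QJK\sqrt{h/n_{k-1}}\quad(2\le k\le k^*),\qquad\epsilon_{k^*+1}=C_3K\sqrt h\,\delta .
\]
Then $Q\epsilon_{k+1}\le\epsilon_k$ for all $k\le k^*$. Let $J_k=J$ for $k\le k^*$ and $J_{k^*+1}=1$. The $k$--th target is the following distribution on tuples of length $J_k$:
\begin{equation}\label{e:target}
P_k(S)=\frac1{Z_k(b)}\det A(S)^h\exp\Big(\frac1{\epsilon_k}\sum_jr(\theta^j)\Big).
\end{equation}
Only $P_1$ is known to the auctioneer.

\paragraph{Learning phase.} Draw $S_1$ from $P_1$. Epoch $k\le k^*$ consists of $L+1$ batches. A batch displays each list $\theta^j$ of $S_k$ for $n_k$ rounds, and each probe for $n_0$ rounds. It returns a vector of click frequencies with one coordinate for each probe, and one for the last ad of each strong $s^j$. Call these vectors $Y_0,\dots,Y_L$.

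Write $A=A(S_k)$ and $u_j=u(s^j)$. For a vector $z$ with the same coordinates as $Y_0$, let $w^0(z)$ be the logarithms of the estimates that the screening formulas give from the probe coordinates. Let
\[
w^1(z)=A^{-1}\Big(T^{-1}w^0(z)+\sum_{j:\,s^j\text{ strong}}u_j\sqrt{\tmu(s^j)}\,\ln z_j\Big).
\]
Define $\mu(s;z)=e^{\langle\phi(s),w^1(z)\rangle}$ for strong $s$ and $\mu(s;z)=e^{\langle\phi(s),w^0(z)\rangle}$ for weak $s$. An admissible list is \emph{covered} by $S_k$ if all its prefixes satisfy $u(s)^\top A^{-1}u(s)\le16$. Let $F(z)$ be the vector of probabilities obtained from $P_{k+1}$ by replacing $\mu(s)$ with $\mu(s;z)$ and conditioning on all lists being covered by $S_k$. Compute
\begin{equation}\label{e:Fhat}
\hat F=\sum_{l=0}^L\frac1{l!}\nabla^lF(Y_0)[Y_1-Y_0,\dots,Y_l-Y_0].
\end{equation}
If $\hat F$ is defined and is a probability vector, draw $S_{k+1}$ from it. Otherwise take any fixed tuple.

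\paragraph{Exploitation phase.} The single list of $S_{k^*+1}$ is displayed in all remaining rounds. We refer to these rounds as epoch $k^*+1$.

\begin{theorem}\label{t:pad}
Consider an auction in the cascade model in which all of $\{q_i\}$ and $\{\gamma_{m,i}\}$ are unknown. PAD--Gibbs is IC and WBB in expectation, and IR for every realization. For all parameters and values,
\[
R^{SW}_T=\tO\big(NK^{7/2}\sqrt T\big),\qquad R_T=\tO\big(NK^{9/2}\sqrt T\big).
\]
\end{theorem}

\rem{Remark 1 (The bound).} The dependence on $T$ is optimal by Theorem~\ref{t:lb}. The revenue bound of \cite{GLRT} for this model needs the $\gamma_{m,i}$ to be known, and it diverges as the smallest quality or observation probability tends to zero. Here these quantities may even be zero.

\rem{Remark 2 (Solution concept and computation).} Truthfulness is exact, but it is in expectation over both the clicks and the mechanism. It is therefore compatible with the linear lower bound of \cite{GLRT} for DSIC mechanisms. The rule enumerates all tuples and takes exponential time.

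\rem{(Comments to the proof).} Formula \eqref{e:Fhat} is the classical unbiased estimator of a Taylor polynomial from independent copies. The work lies in showing that the determinant in \eqref{e:target} forces enough exploration for this estimator to be non--negative and for the Taylor series to converge.

\section{Conclusions and Future Work}\label{s:con}

Under truthfulness in expectation, the optimal dependence of the regret on $T$ is $\tilde\Theta(\sqrt T)$ throughout the cascade model, for both welfare and revenue. With position--dependent externalities this rate is compatible with truthfulness for every click realization.

Three questions are not settled here. Theorems~\ref{t:pd} and~\ref{t:lb} differ by a factor $\sqrt K$. We do not expect the powers of $N$ and $K$ in Theorem~\ref{t:pad} to be optimal. Finally, we do not know whether ad--dependent externalities allow regret $\tO(\sqrt T)$ with truthfulness for every click realization.

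\appendix

\section{Proof of Theorem~\ref{t:pd}}

The first three lemmas hold for every click realization.

\begin{lemma}\label{l:nest}
In each round $|H_m|=m$ and $H_{m-1}\subset H_m$. A pinned ad $j$ is displayed in slot $a(j)$.
\end{lemma}
\begin{proof}
Since $|\In_m|\le m$ and $|\Out_m|\le N-m$, there are enough free ads. Call $m-|\In_m|$ the number of \emph{seats}, and pass from $m-1$ to $m$. Only the ad $j$ assigned to slot $m$ can change class.
\begin{itemize}
\item If there is no such ad, or it is open and retired, the free ads are unchanged and there is one more seat.
\item If $j$ is rejected at $m$, there is one more free ad and one more seat.
\item If $j$ is accepted at $m$, it passes from the free ads to $\In_m$, and the seats are unchanged.
\item If $j$ is pinned, it passes from $\Out_{m-1}$ to $\In_m$, and the free ads and seats are unchanged.
\end{itemize}
In no case does an ad leave the set. In the last case $j\in H_m\setminus H_{m-1}$.
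\end{proof}

\begin{lemma}\label{l:sim}
The allocations can be computed from the bids and the observed clicks.
\end{lemma}
\begin{proof}
The allocation uses only the statuses and whether each \emph{open} pair is retired. We show by induction that the auctioneer knows all statuses and the intervals of all open pairs. In period $0$ all pairs are open.

Fix $m$. Intervals shrink, so the order ``beats at $m$'' only gains relations, and acceptance and rejection are permanent. Let $\mathcal A$ and $\mathcal O$ be the ads accepted and open at $m$ in period $n$. For $j\in\mathcal O$, either $(j,m)$ is retired, or $j$ was displayed in slot $m$ in all its assigned rounds so far, by Lemma~\ref{l:nest}. In both cases $I^{n+1}_{j,m}$ is known.

An ad is accepted exactly when it is among the first $m$ in every linear extension of the order, and rejected exactly when this happens in none. In a linear extension of the order of period $n+1$, the first $m$ ads include $\mathcal A$ and exclude the previously rejected ads. They are therefore $\mathcal A$ together with the first $m-|\mathcal A|$ ads of $\mathcal O$. Every linear extension of the order restricted to $\mathcal O$ is the restriction of a linear extension of the whole order. Hence $j\in\mathcal O$ becomes rejected exactly when at least $m-|\mathcal A|$ ads of $\mathcal O$ beat it. It becomes accepted exactly when it beats at least $|\mathcal O|+|\mathcal A|-m$ ads of $\mathcal O$. Both conditions involve only known intervals.
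\end{proof}

\begin{lemma}\label{l:mono}
In each round and for each $m$, the indicator of $i\in H_m$ is non--decreasing in $b_i$.
\end{lemma}
\begin{proof}
Intervals and retirement do not depend on the bids. When $b_i$ increases, the statuses of $i$ can only move in the direction rejected $\to$ open $\to$ accepted, and those of every $j\ne i$ only in the opposite direction. So $\ell_i$ can only decrease and $\ell_j$ can only increase. Ad $i$ can only enter $\In_m$ or leave $\Out_m$, while $j\neq i$ can only leave $\In_m$ or enter $\Out_m$. The set
\[
B=(\In_m\setminus\{i\})\cup\{j\notin\Out_m:\ j\text{ precedes }i\text{ in priority}\}
\]
can therefore only shrink. Finally, $i\in H_m$ exactly when $i\in\In_m$, or $i\notin\Out_m$ and $|B|\le m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pd}]
Since $c_t(i,m)$ is non--increasing in $m$, Lemma~\ref{l:mono} makes the rule monotone for every click realization. Proposition~\ref{p:bks} gives the economic properties. We now bound the regrets.

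\step{Step 1: accuracy of the statuses.}
Fix a period $n\ge1$ and suppose that $\Lambda_mq_j\in C^{n'}_{j,m}$ for all $j,m$ and $n'\le n$. This event depends only on earlier periods and not on the bids. By \eqref{e:conc}, it fails with probability at most $2NKTe^{-L}\le1/T$. On it, $I^n_{j,m}$ contains $\Lambda_mq_j$ and has length at most $\max\{\eta,\omega_m\}$, where
\[
\sigma=\sqrt{L/n},\qquad\omega_m=4\sigma\sqrt{\Lambda_m}+8\sigma^2 .
\]
Let $e_m=\min\{1,2\max\{\eta,\omega_m\}/\Lambda_m\}$, with $e_m=1$ if $\Lambda_m=0$. It is non--decreasing in $m$.

For any bids, let $y_j=q_jb_j$, and let $y_{(1)}\ge\dots\ge y_{(N)}$ be the sorted values. If $k$ beats $j$ at $m$ then $y_k>y_j$. Conversely, $y_k>y_j+e_m$ implies that $k$ beats $j$ at $m$. Hence:
\begin{enumerate}
\item[(a)] for each $k\le K$, at least $k$ ads have level at most $k$;
\item[(b)] if $j$ is not rejected at $m$, then $y_j\ge y_{(m)}-e_m$; this applies to $m=\ell_j$ when $\ell_j\le K$;
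\item[(c)] if $j$ is not accepted at $m$, then $y_j\le y_{(m+1)}+e_m$.
\end{enumerate}
Put $E=128\sigma^2/\eta$. We claim that $\omega_m>\eta$ implies $e_m\le E$. If $\sigma^2>\eta/16$, this holds because $E>1$. Otherwise $8\sigma^2\le\eta/2<4\sigma\sqrt{\Lambda_m}$, so $e_m\le16\sigma/\sqrt{\Lambda_m}\le E$. Consequently:
\begin{enumerate}
\item[(d)] $e_m\le\min\{1,2\eta/\Lambda_m\}+E$ always, and $e_m\le E$ if some ad is pinned in a slot $m'\ge m$.
\end{enumerate}

\step{Step 2: only good ads are displayed high.}
We show that, in every round of the period and for all bids,
\begin{equation}\label{e:key}
i\in H_m\ \Longrightarrow\ y_i\ge y_{(m)}-g_m,\qquad\text{where }g_m=e_m+2E\log_2(K+2).
\end{equation}
If $i\in\In_m$ or $\ell_i\le m$, this follows from (b). Otherwise $i$ is free, $\ell_i>m$, and the set $B$ of Lemma~\ref{l:mono} has at most $m-1$ members.

Take any $k$ with $m\le k<\ell_i$. By (a), at least $k$ ads have level at most $k$. They all precede $i$, so at least $k-m+1$ of them lie in $\Out_m$. Their assigned slots are distinct, larger than $m$, and of equal parity. One of them, say $j$, thus has $a(j)\ge2k-m+1>k\ge\ell_j$. It is not rejected at $a(j)$, so it is pinned. By (b), (c) and (d),
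\begin{equation}\label{e:chain}
y_{(k)}-E\le y_j\le y_{(2k-m+2)}+E,\qquad\text{and}\qquad2k-m+2\le K+1 .
\end{equation}
For $k=\ell_i-1$, the pinned slot is at least $\ell_i$. Hence $\ell_i\le K$ and $y_i\ge y_{(\ell_i)}-E$.

Now let $k_0=m$ and $k_{r+1}=2k_r-m+2$, so that $k_r=m+2^{r+1}-2$. Stop at the first $r$ with $k_r\ge\ell_i$. Then $k_r\le K+1$, so $r+1\le\log_2(K+2)$. Applying \eqref{e:chain} $r$ times gives
\[
y_i\ge y_{(k_r)}-E\ge y_{(m)}-(2r+1)E,
\]
which proves \eqref{e:key}.

\step{Step 3: per--round regret.}
Let $\Delta_m=\Lambda_m-\Lambda_{m+1}$. Given the earlier periods, ad $i$ is clicked with probability $q_i\sum_m\Delta_m\mathbb I\{i\in H_m\}$. By \eqref{e:key}, the ad in slot $k\le m$ has $y$--value at least $y_{(k)}-g_m$. The welfare loss is therefore at most $\sum_mm\Delta_mg_m$.

The contribution of this round to the payment \eqref{e:my} of $i$ is $\sum_m\Delta_mq_iz_{i,m}\mathbb I\{i\in H_m\}$, where $z_{i,m}$ is the infimum of the bids that put $i$ in $H_m$. After any change of $b_i$, the $m$--th largest $y$--value is at least the original $y_{(m+1)}$. Applying \eqref{e:key} to the changed bids gives $q_iz_{i,m}\ge y_{(m+1)}-g_m$. The VCG revenue is $\sum_mm\Delta_my_{(m+1)}$, so the revenue loss is also at most $\sum_mm\Delta_mg_m$.

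By (d), this common bound is at most
\[
K\int_0^1\min\{1,2\eta/x\}\,dx+3KE\log_2(K+2)=O\Big(K\eta\log T+\frac{KL\log(2K)}{n\eta}\Big).
\]

\step{Step 4: global regret.}
Period $0$ costs at most $2NK$, and the failure events cost at most $K$ in total. Summing over the $2N$ rounds of each period $n\ge1$ gives
\[
O\big(K\eta T\log T+KNL\log(2K)\log T/\eta\big).
\]
Substituting $\eta=\sqrt{N/T}$ and adding the cost $K\sqrt{NT}$ of resampling completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:lb}}

\begin{proof}
Let $p=16K/N\le1/2$ and $\Delta=\frac1{64}\sqrt{N/(KT)}$. Independently, each ad is \emph{good}, with quality $\frac12+\Delta$, with probability $p$. Otherwise it is \emph{bad}, with quality $\frac12$. All clicks are independent.

Let $n_i\le T$ be the number of displays of ad $i$, let $\beta_i=\E[n_i\mid i\text{ bad}]$, and let $\beta=\sum_i\beta_i$. Since $\mathrm{kl}(\frac12,\frac12+\Delta)\le4\Delta^2$, the chain rule and Pinsker's inequality give
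\[
\E[n_i\mid i\text{ good}]\le\beta_i+T\Delta\sqrt{2\beta_i}.
\]
Let $G$ be the expected number of displays of good ads. Then $G+(1-p)\beta\le KT$, so $\beta\le2KT$ and $p\beta\le KT-G$. By the Cauchy--Schwarz inequality,
\[
G\le p\beta+pT\Delta\sqrt{2N\beta}\le KT-G+2pT\Delta\sqrt{NKT}=\tfrac32KT-G .
\]
The expected welfare is thus at most $KT(\frac12+\frac34\Delta)$. By IR, so is the expected revenue.

By Chebyshev's inequality, there are at least $K+1$ good ads with probability at least $1-16/225>7/8$. In that case $W=V=K(\frac12+\Delta)$, and in every case $W,V\ge K/2$. Both regrets therefore average at least $KT\Delta/8=\sqrt{KNT}/512$.
\end{proof}

\section{Proof of Theorem~\ref{t:pad}}

A probability is \emph{negligible} if it is at most $T^{-c}$, where $c$ can be made as large as desired by increasing $C_0$. The number of elements is $M\le K(N+1)^K$, so $NJMe^{-h}$ is negligible. The constants are fixed in the order $C_0$, $C_2$ (introduced below), $C_1$, $C_3$. We repeatedly use $n_k\delta\ge n_0\delta\ge C_1JL$ and $J\ge K^2$.

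Say that the screening \emph{succeeds} if every test is within the deviation allowed by \eqref{e:conc}. Failure has negligible probability. Let $W'(b)$ be the maximum of $r(\theta)$ over admissible lists, and call $W'(b)-r(\theta)$ the \emph{gap} of $\theta$.

\begin{lemma}\label{l:screen}
If the screening succeeds, then every probe has mean at least $\delta/2$, every counted list has $|\ln(\tmu(s)/\mu(s))|\le1/4$, and every ad that is not live has $q_i\le2\delta$. Moreover, $W(b)-4K\delta\le W'(b)\le W(b)$ for all $b$.
\end{lemma}
\begin{proof}
We have $\sqrt{L/n_0}\le\sqrt\delta/(K\sqrt{C_1})$. So a passed test has mean at least $\delta/2$ and logarithmic error at most $1/(8K)$, while a failed test has mean at most $2\delta$. This gives the first three claims.

Take any list, and cut it after the first slot $m$ whose parameter $\gamma_{m,i}$ is not live, if there is one. The result is admissible. Let $s'$ be the prefix above slot $m$, and let $j'$ be a live ad that was cut off. Then $(s',j')$ is a counted list of length $m$ without $i$. So some $(s,j)$ was chosen for $\gamma_{m,i}$ and one of its two tests failed, which implies $\gamma_{m,i}\mu(s,j)\le2\delta$. By the choice of $(s,j)$, the CTR of $j'$ was at most
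\[
\gamma_{m,i}\,\mu(s',j')\le e^{1/2}\gamma_{m,i}\,\mu(s,j)\le4\delta .
\]
Every ad that is not live has CTR at most $2\delta$. The bounds on $W'$ follow.
\end{proof}

From now on we condition on a successful screening, unless we say otherwise. In particular $\|u(s)\|^2\le2K$, so adding one element to a tuple multiplies $\det A$ by a factor between $1$ and $1+2KT$.

\begin{lemma}\label{l:design}
Let $S\sim P_k$. Except with negligible probability:
\begin{enumerate}
\item[(a)] every list of $S$ has gap at most $G_k:=Q\epsilon_kh$;
\item[(b)] if $k\le k^*$, then $S$ covers every admissible list with gap at most $\epsilon_kh$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=A(S)$, and let $A_{-j}$ be this matrix without its $j$--th term. Given the other elements, the $j$--th has probability proportional to
\[
f_j(\theta,s)=\big(1+u(s)^\top A_{-j}^{-1}u(s)\big)^he^{r(\theta)/\epsilon_k}.
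\]
Except with probability $JMe^{-h}$, we therefore have $f_j(\theta^j,s^j)\ge e^{-h}\max f_j$ for all $j$. Comparing with an optimal list shows that the gap of $\theta^j$ is at most $\epsilon_kh(1+\ln(1+2KT))$. This is (a).

For (b), note that $\sum_ju_j^\top A^{-1}u_j\le d\le J/2$. Some $j$ thus has $u_j^\top A^{-1}u_j\le1/2$, which means $1+u_j^\top A_{-j}^{-1}u_j\le2$. If $\theta$ has gap at most $\epsilon_kh$ and $s$ is a prefix of it, then $f_j(\theta,s)\le e^hf_j(\theta^j,s^j)$ gives $1+u(s)^\top A_{-j}^{-1}u(s)\le2e^2<16$. Finally, $A^{-1}\preceq A_{-j}^{-1}$.
\end{proof}

\begin{lemma}\label{l:debias}
Let $\|\cdot\|$ be a norm on $\mathbb C^p$ and let $z^*\in\mathbb R^p$. For $S$ in a finite set, let $\beta_S>0$, and let $R_S$ be holomorphic on the ball $\|z-z^*\|<1$, real at real points, with $|R_S(z)-R_S(z^*)|\le1/4$. Put
\[
F_S(z)=\beta_Se^{R_S(z)}\Big/\sum_{S'}\beta_{S'}e^{R_{S'}(z)} .
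\]
Let $Y_0,\dots,Y_L$ be i.i.d.\ real vectors with mean $z^*$. Suppose that $\|Y_l-z^*\|\le D$ always, and that $\|Y_l-z^*\|\le1/100$ except with probability $\tau\le1/2$. Draw $S$ from the vector $\hat F$ in \eqref{e:Fhat} if it is a probability vector, and arbitrarily otherwise. Then the law of $S$ is within $O(9^{-L}+(L+D)\tau)$ of $F(z^*)$ in total variation.
\end{lemma}
\begin{proof}
For $|x|\le1/4$ we have $|e^x|\le e^{1/4}$ and $\mathrm{Re}\,e^x\ge e^{-1/4}\cos(1/4)$. So $F$ is holomorphic on the ball, with $|F_S(z)|\le2F_S(z^*)$. At real points, $F_S(z)\ge F_S(z^*)/2$.

Condition on $\|Y_l-z^*\|\le1/100$ for all $l$. This changes the law of $S$ by at most $(L+1)\tau$. The $Y_l$ remain i.i.d., with a mean $z'$ such that $\|z'-z^*\|\le\min\{1/100,\,2D\tau\}$.

Let $\|x_1\|,\dots,\|x_l\|\le1/50$. Apply Cauchy's estimate to $F_S(Y_0+\sum_at_ax_a)$ on the polydisc $|t_a|\le25/l$, and use $l^l/l!\le e^l$. This gives
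\begin{equation}\label{e:cauchy}
\frac1{l!}\big|\nabla^lF_S(Y_0)[x_1,\dots,x_l]\big|\le2F_S(z^*)(e/25)^l\le2F_S(z^*)\,9^{-l}.
\end{equation}
The terms with $l\ge1$ in $\hat F_S$ thus total at most $F_S(z^*)/4$ in absolute value, so $\hat F_S>0$. The entries of $\hat F$ sum to one, because those of $F$ do identically. Hence $\hat F$ is a probability vector.

By independence and multilinearity, $\E[\hat F\mid Y_0]$ is the Taylor polynomial of $F$ of degree $L$ at $Y_0$, evaluated at $z'$. By \eqref{e:cauchy}, it is within $9^{-L}$ of $F(z')$ in $\ell_1$. The Schwarz lemma gives $\|F(z')-F(z^*)\|_1\le3\|z'-z^*\|\le6D\tau$.
\end{proof}

\begin{lemma}\label{l:law}
For all bids and every epoch $k$ that starts before the horizon, the total variation distance between the law of $S_k$ and $P_k$ is negligible.
\end{lemma}
\begin{proof}
This is exact for $k=1$. Fix a value of $S_k$ that satisfies Lemma~\ref{l:design}(b), and let $n=n_k$, which is at most $T$ if the epoch is completed. The vectors $Y_l$ are i.i.d. Their mean $z^*$ consists of true CTRs, all at least $\delta/2$, and $w^0(z^*)=w^1(z^*)=w$. Since $G_{k+1}\le\epsilon_kh$, Lemma~\ref{l:design}(a) shows that $F(z^*)$ is $P_{k+1}$ conditioned on an event whose complement is negligible. It remains to verify the hypotheses of Lemma~\ref{l:debias}. Induction over the $O(\log T)$ epochs then gives the claim.

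\step{Step 1: the norm.}
For a strong prefix $s$ of a covered list, put $\alpha_j(s)=u(s)^\top A^{-1}u_j$. Then $\sum_j\alpha_j(s)^2\le u(s)^\top A^{-1}u(s)\le16$. Take the norm whose unit ball consists of the complex vectors $x$ such that:
\begin{enumerate}
\item[(i)] $|x_a|\le z^*_a/(8K)$ for every probe $a$;
\item[(ii)] $|x_j|\le C_2\sqrt{z^*_jL/n}$ for every $j$ with $s^j$ strong;
\item[(iii)] $\big|\sum_j\alpha_j(s)\sqrt{\tmu(s^j)}\,x_j/z^*_j\big|\le C_2\sqrt{h/n}$ for every strong prefix $s$ of a covered list.
\end{enumerate}

\step{Step 2: the batches are concentrated.}
Let $x=Y_l-z^*$. By \eqref{e:conc}, conditions (i) and (ii) hold with a further factor $1/100$ except with negligible probability, when $C_1$ and $C_2$ are large.

The sum in (iii) is a sum of independent centered terms, one per display. Its variance is $O(1/n)$, and each term is $O(1/(n\sqrt\delta))$. By Bernstein's inequality, it is
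\[
O\big(\sqrt{h/n}+h/(n\sqrt\delta)\big)=O\big(\sqrt{h/n}\big)
\]
except with probability $2e^{-h}$. A union bound over at most $M$ prefixes shows that $\tau$ is negligible. Since all coordinates of $x$ lie in $[-1,1]$, we may take $D=O(T)$.

\step{Step 3: the CTRs vary little on the ball.}
Let $z=z^*+x$ with $\|x\|<1$. By (i) and (ii), $|x_a/z^*_a|\le1/2$ in every coordinate, so all logarithms are holomorphic. We claim that every counted prefix $s$ of a covered list satisfies
\begin{equation}\label{e:vary}
|\mu(s;z)-\mu(s)|=O\big(\sqrt{h/n}+\delta\big).
\end{equation}
By (i), $\|w^0(z)-w\|_\infty\le1/(2K)$. For weak $s$ we have $\mu(s)\le2\delta$, and the claim follows. For strong $s$,
\[
u(s)^\top(w^1(z)-w)=T^{-1}u(s)^\top A^{-1}(w^0(z)-w)+\sum_j\alpha_j(s)\sqrt{\tmu(s^j)}\,\ln(1+x_j/z^*_j).
\]
Since $A^{-1}\preceq TI$, the first term has modulus at most $2\sqrt{d/T}\le\delta$. The linear part of the sum is bounded by (iii). Since $|\ln(1+y)-y|\le|y|^2$ for $|y|\le1/2$, condition (ii) bounds the remainder by
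\[
8C_2^2\sqrt J\,L/(n\sqrt\delta)\le\sqrt{h/n},
\]
provided $C_1\ge64C_2^4$. Therefore
\[
|\langle\phi(s),w^1(z)-w\rangle|\le\big(2C_2\sqrt{h/n}+\delta\big)\big/\sqrt{\tmu(s)}\le2 ,
\]
and exponentiating gives \eqref{e:vary}.

Now let $R_S(z)$ be the exponent in \eqref{e:target} for $P_{k+1}$, with $\mu(s;z)$ in place of $\mu(s)$. It varies by $O(J_{k+1}K(\sqrt{h/n_k}+\delta)/\epsilon_{k+1})$ on the ball. We have $\delta<n_k^{-1/2}$ for $k<k^*$ and $n_k^{-1/2}\le\delta$ for $k=k^*$. In both cases the variation is at most $1/4$ when $C_3$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pad}]
Define the \emph{ideal rule} as follows. It has the same opening and screening phases. After a successful screening it follows the same schedule with each $S_k$ drawn exactly from $P_k$. After a failed screening it displays nothing. By Lemma~\ref{l:law}, in each round the laws of the lists displayed by the two rules are within $T^{-3}$. Ad $i$ never has CTR above $q_i$, so the unconditional expected numbers of clicks satisfy
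\begin{equation}\label{e:close}
|X_i(b)-X_i^{\rm ideal}(b)|\le q_iT^{-2}\qquad\text{for all }b .
\end{equation}

\step{Step 1: monotonicity.}
Call a round \emph{main} if it displays a list of $S_k$ with $k\ge2$. Apart from the main rounds and the opening phase, the ideal rule ignores the bids. Let
\[
\Psi_k(b)=(\epsilon_k/J_k)\ln Z_k(b).
\]
As the logarithm of a sum of exponentials of affine functions, $\Psi_k$ is convex in $b$. The elements of $S\sim P_k$ are exchangeable. In a main round of epoch $k$, a live ad $i$ therefore has expected CTR
\[
x_i(b)=\frac1{J_k}\E\sum_j\mu_i(\theta^j)=\frac{\partial\Psi_k}{\partial b_i}(b),
\]
which is non--decreasing in $b_i$. If $i$ is not live, $P_k$ does not depend on $b_i$.

Raising a rounded bid by one step adds $q_i/T$ expected clicks in the opening phase, and removes none elsewhere under the ideal rule. By \eqref{e:close}, the actual number of clicks grows by at least $q_i/T-2q_i/T^2\ge0$. The actual rule is thus exactly monotone, and Proposition~\ref{p:bks} gives the economic properties. By \eqref{e:close} again, its regrets are within $O(1)$ of those of the ideal rule, which we now bound. Failed screenings contribute $O(1)$.

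\step{Step 2: welfare regret.}
Let $\bar v$ be the rounded values. There are $\tO(Jn_0)=\tO(J\sqrt T)$ rounds that are not main, and each costs at most $K$. By Lemmas~\ref{l:screen} and~\ref{l:design}(a), a main round of epoch $k$ costs at most $G_k+O(K\delta)$.

Let $T_k$ be the number of main rounds of epoch $k$. For $2\le k\le k^*$ we have $T_k\le(L+1)Jn_k$ and $n_k\le Q^2\delta^{-2}$. Hence
\[
T_kG_k=\tO\big(J^2Kh^{3/2}\sqrt{n_k}\big)=\tO\big(JK^{5/2}\sqrt T\big).
\]
The same bound holds for $TG_{k^*+1}=\tO(TKh^{3/2}\delta)$ and for $TK\delta$. So
\begin{equation}\label{e:sum}
\sum_{k\ge2}T_k(G_k+K\delta)=\tO\big(NK^{7/2}\sqrt T\big),
\end{equation}
which proves the welfare bound.

\step{Step 3: utilities.}
By \eqref{e:my}, the revenue equals the welfare minus the sum of the utilities $\int_0^{v_i}X_i(z,v_{-i})\,dz$. By \eqref{e:vcg}, the same holds for VCG, with per--round utilities $U_i^*=W(v)-W(0,v_{-i})\ge0$. In a round that is not main, the utilities sum to at most $K$. We show that in a main round of epoch $k$ they sum to at most
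\begin{equation}\label{e:util}
\sum_iU^*_i+O\big(K(G_k+K\delta)\big).
\end{equation}

The ads that are not live contribute at most $2K\delta$ in total. Since $x_i$ is monotone and bids are rounded down, a live ad contributes at most $D_i+x_i(\bar v)/T$, where
\[
D_i=\Psi_k(\bar v)-\Psi_k(0,\bar v_{-i}).
\]
The terms $x_i(\bar v)/T$ sum to at most $K/T$. Let $\theta^\circ$ be an admissible list that attains $W'(\bar v)$.

\emph{Ads in $\theta^\circ$.} There are at most $e^{hJ_k}$ tuples, and $1\le T^d\det A(S)\le(1+2KT)^{J_k}$. For every $b$, therefore,
\[
0\le\ln Z_k(b)+dh\ln T-J_kW'(b)/\epsilon_k\le J_khQ .
\]
So $\Psi_k-W'$ takes its values in an interval of length $G_k$. By Lemma~\ref{l:screen}, $D_i\le U_i^*+G_k+O(K\delta)$. We use this bound for the at most $K$ ads of $\theta^\circ$.

\emph{Ads outside $\theta^\circ$.} Let $\nu(S)=Z_k(\bar v)P_k(S)$ be the weight of $S$ at the bids $\bar v$. Let $c_i(S)$ be the number of lists of $S$ that contain $i$. Replace each of the corresponding elements by $(\theta^\circ,\theta^\circ)$, and call the result $S'$. This does not decrease $\sum_jr(\theta^j)$, so
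\[
\nu(S)\le(1+2KT)^{hc_i(S)}\nu(S').
\]
The tuple $S'$ does not contain $i$, so its weight does not depend on $b_i$. It arises from at most $(JM)^c$ tuples with $c_i(S)=c$. Hence
\[
\sum_S\nu(S)e^{-hQc_i(S)}\le Z_k(0,\bar v_{-i})\sum_{c\ge0}(JMe^{-h})^c\le(1+1/N)\,Z_k(0,\bar v_{-i}).
\]
Jensen's inequality gives $D_i\le G_k\E[c_i(S)]/J_k+\epsilon_k/N$. Since $\sum_ic_i(S)\le KJ_k$, these ads contribute at most $(K+1)G_k$ together. This proves \eqref{e:util}.

\step{Step 4: revenue regret.}
The revenue regret equals the welfare regret plus the excess of the utilities over those of VCG. Summing \eqref{e:util} over the rounds and using \eqref{e:sum} bounds this excess by $\tO(NK^{9/2}\sqrt T)$. Adding the cost $K\sqrt{NT}$ of resampling to both regrets completes the proof.
\end{proof}

\end{document}
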